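\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\coex}{\mathrm{co^+ex}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Transcendence and undecidability\\ of positive co-degree densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The positive co-degree density $\gamma^+(F)$ is the limiting value of the largest normalized minimum positive co-degree of an $F$-free hypergraph. We show that $\gamma^+(F)$ can be transcendental for a single $3$-graph $F$, and that no algorithm decides, given a $3$-graph $F$ and a rational number $\alpha$, whether $\gamma^+(F)=\alpha$. For every $r\ge3$ we also find an interval with left endpoint $1/(r-1)$ in which every real number is the density of a family of $r$-graphs, and every rational number is the density of a finite family.
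\end{abstract}

\section{Introduction}

By an \emph{$r$-graph} we mean an $r$-uniform hypergraph. It is \emph{$\F$-free} if none of its subhypergraphs belongs to the family $\F$. Forbidden hypergraphs are assumed to have an edge and no isolated vertices. The number of edges through a set of $r-1$ vertices is its \emph{co-degree}. Mubayi and Zhao~\cite{MZ} studied how large the minimum co-degree of an $\F$-free $r$-graph can be. Halfpap, Lemons and Palmer~\cite{HLP} introduced the version of this problem in which sets of co-degree zero are ignored.

\begin{defn}
For an $r$-graph $H$ with an edge, $\delta^+_{r-1}(H)$ is the least non-zero co-degree in $H$. The largest value of $\delta^+_{r-1}(H)$ over $\F$-free $r$-graphs $H$ on $n$ vertices is $\coex(n,\F)$, and the \emph{positive co-degree density} of $\F$ is
\[
\gamma^+(\F):=\lim_{n\to\infty}\frac{\coex(n,\F)}{n}.
\]
We write $\gamma^+(F)$ when $\F=\{F\}$.
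\end{defn}

The limit exists by~\cite{HLP} for a single $r$-graph and by Pikhurko~\cite{P23} for any family. Halfpap, Lemons and Palmer determined it for several small $3$-graphs and showed that it never lies in $(0,1/r)$. Balogh, Halfpap, Lidick\'y and Palmer~\cite{BHLP} found a second gap, $(1/r,2/(2r-1))$, and infinitely many further values. See also~\cite{BGPRS,Luo}. Gao, Pikhurko, Rong and Sun~\cite{GPRS2} proved that every number in $[c,1)$, where $c=1-72/(2^{72}+152)$, is the density of a possibly infinite family.

As far as we know, every density determined so far for a finite family is rational. This leaves room for a formula for $\gamma^+(F)$ in the spirit of the Erd\H os--Stone theorem. Our main result rules out any such formula that could be evaluated exactly.

\begin{thm}\label{single}
\begin{enumerate}
\item[(i)] There is a $3$-graph $F$ for which $\gamma^+(F)$ is transcendental.
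\item[(ii)] No algorithm decides, given a $3$-graph $F$ and a rational number $\alpha$, whether $\gamma^+(F)=\alpha$.
\end{enumerate}
\end{thm}

For families we can treat every uniformity, and we obtain an interval of values far from $1$.

\begin{thm}\label{families}
For every $r\ge3$ there is a number $c_r>1/(r-1)$ such that the following hold.
\begin{enumerate}
\item[(i)] Every real number in $[1/(r-1),c_r]$ equals $\gamma^+(\F)$ for a family $\F$ of $r$-graphs.
\item[(ii)] Every rational number in $[1/(r-1),c_r]$ equals $\gamma^+(\F)$ for a finite family $\F$ of $r$-graphs.
\item[(iii)] Both parts of Theorem~\ref{single} hold with a finite family of $r$-graphs in place of $F$.
\end{enumerate}
\end{thm}

For ordinary Tur\'an density, intervals were found by Liu and Pikhurko~\cite{LP}. Transcendence and undecidability for finite families are due to Li, Liu and Liu and to Li and Liu (see~\cite{LL} and the references there). For ordinary co-degree density, all rationals in $[0,1)$ are attained by finite families~\cite{GPRS1}, and Xiao and Yang~\cite{XY} obtained single hypergraphs whose densities generate prescribed number fields. The additional difficulty in our setting is that a hypergraph can escape the co-degree condition on a pair by deleting all edges through that pair.

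Several of our tools have earlier sources. The cyclic arrangement of classes comes from~\cite{MZ}. Pairs with prescribed neighborhoods, which force extra vertices into a reservoir, are used in~\cite{GPRS2}. Forbidding all small hypergraphs that do not fit a template is the approach of~\cite{P14}, and we use random sampling as in~\cite{P23}. Lemma~\ref{suspend} is a suspension argument of the kind used in~\cite{XY}, where a passage from finite families to single hypergraphs is also made for ordinary densities.

In Section~\ref{sec-families} we build families of $3$-graphs whose density records a prescribed binary expansion. In Section~\ref{sec-general} we show how to replace any finite family of $3$-graphs by a single $3$-graph, pass to higher uniformities, and deduce the two theorems.

\section{Densities of families of 3-graphs}\label{sec-families}

We call two vertices \emph{adjacent} if they lie in a common edge. Let $N(u)$ be the set of vertices adjacent to $u$. In a $3$-graph, $N(u,v)$ is the set of vertices $w$ for which $uvw$ is an edge, and we call these the \emph{neighbors} of the pair $uv$.

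A \emph{machine} is a deterministic Turing machine with a one-way infinite tape, initially blank, which runs forever without leaving the tape. It \emph{signals} at time $t$ if its head is then on the first cell in a designated state. Its \emph{value} is $\sum 2^{-4t-4}$, summed over the times $t\ge0$ at which it signals. The value is at most $1/15$.

\begin{thm}\label{encode}
There is an integer $s_0$ such that for every integer $s\ge s_0$ and every $\theta\in[0,1)$ there is a family $\F$ of $3$-graphs with
\[
\gamma^+(\F)=\frac{m}{2m-1},\qquad\text{where } m=s+\theta.
\]
If $\theta$ is rational, then $\F$ can be taken finite. Moreover, given a machine, one can compute an integer $s$ and a finite family $\F$ for which this formula holds with $\theta$ equal to the value of the machine.
\end{thm}

We will forbid the $3$-graphs whose vertices cannot be divided into classes obeying certain rules. In a dense $3$-graph obeying the rules, $s$ classes must each have at least some unit size. One of them must be larger by about $\theta$ units, and this excess is forced one binary digit at a time along a path of vertices.

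\subsection{Types}

\begin{const}\label{types}
Fix a finite non-empty set $\Sigma$. The \emph{node types} are $O$ and $V_{k,l}$, where $k\in\mathbb Z_4$ and $l\in\{1,2\}$. The \emph{next types} of $V_{k,l}$ are $V_{k+1,1}$ and $V_{k+1,2}$, and those of $O$ are $V_{1,1}$ and $V_{1,2}$. The table lists the \emph{test pairs} of types and their \emph{targets}. Here $U$ ranges over the node types, and different names denote different types.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Test pair & Targets\\
\hline\hline
$\{U,B_0^U\}$ & $Z_0,Z_1,Z_2$\\
$\{U,B_j^U\}$ for $U\ne O$ and $j=1,2$ & $Z_0,Z_1,Z_2$\\
$\{O,B_j^O\}$ for $j=1,2$ & $Z_*,Z_1,Z_2$\\
$\{O,B_3^O\}$ & $Z_*$\\
$\{O,C_l^O\}$ for $l=1,2$ & the next types of $O$\\
$\{U,C_l^U\}$ for $U=V_{k,l'}$ and $l=1,2$ & the next types of $U$, and $V_{k-1,l}$\\
$\{U,E^U\}$ & $Q_0,Q_1$\\
$\{U,U'\}$ for $U=V_{1,l}$ and $U'=V_{3,l'}$ & $P^{UU'}_\sigma$ for all $\sigma\in\Sigma$\\
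\hline
\end{tabular}
\end{center}

A \emph{test triple} is a test pair together with one of its targets. For each pair of types that lies in a test triple but is not a test pair, introduce a new type. The pair together with its new type is a \emph{filler triple}. Call all types introduced so far \emph{named}, and let $u$ be their number.

Let $s\ge 2u+12$. Add unnamed types until there are $s$ types, and arrange them in a cycle in which no two named types are consecutive. Write $t^+$ and $t^-$ for the successor and predecessor of $t$. The \emph{cycle triples} are the multisets $\{t,t,t^+\}$.

Fix an unnamed type $A$. An \emph{apex pair} consists of two distinct non-consecutive types, both different from $A$, that do not lie together in a test or filler triple. An \emph{apex triple} is an apex pair together with $A$. Finally, add a type $Y$ outside the cycle. The \emph{allowed triples} are the test, filler, cycle and apex triples, and all $\{Y,t,t'\}$ with $t,t'\ne Y$.
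\end{const}

Three properties can be read off from the construction.
\begin{enumerate}
\item[(P1)] The only allowed triples containing a test pair are those formed with $Y$ or with one of its targets.
\item[(P2)] Each test triple contains a pair of types that lies in no other test triple. Take the target together with the type $B_j^U$, $C_l^U$ or $E^U$, or together with $U$ in the last row of the table.
\item[(P3)] Each type $t\notin\{A,Y\}$ forms an apex pair with all but at most $u+4$ types of the cycle.
\end{enumerate}

A \emph{typing} of a $3$-graph assigns a type to each vertex so that the types on each edge form an allowed triple. We identify a type with the set of vertices that have it, and let $X$ be the set of vertices outside $Y$. For a typed $n$-vertex $3$-graph $H$, put
\[
\Delta=\delta_2^+(H),\qquad x=|X|,\qquad D=\Delta-|Y|,\qquad \xi=x-\Delta.
\]
Then $n=2\Delta-(D-\xi)$ and $\Delta=x-\xi$. Hence, for every real $m>1$,
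\begin{equation}\label{equiv}
\Delta\le\frac{m}{2m-1}\,n\quad\Longleftrightarrow\quad x\ge mD-(m-1)\xi.
\end{equation}

\begin{lemma}\label{frame}
Let $H$ be a typed $3$-graph with no isolated vertices and with $\Delta>n/2$. Then $1\le\xi<D$, and the following hold.
\begin{enumerate}
\item[(a)] Each vertex of $X$ is adjacent to all but at most $\xi$ vertices of $X$, counting itself as an exception.
\item[(b)] Each adjacent pair in $X$ has at least $D$ neighbors in $X$.
\item[(c)] Each type of the cycle has at least $D$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in X$. If $v$ is adjacent to some $y\in Y$, then $N(v,y)\subseteq X$. Otherwise $N(v,w)\subseteq X$ for every $w$ adjacent to $v$. Either way $v$ is adjacent to at least $\Delta$ vertices of $X$. This proves (a) and $\xi\ge1$. Also $D-\xi=2\Delta-n>0$, and (b) is immediate.

For (c), we first find an adjacent pair in $X$ whose neighbors in $X$ all have the same type. Every edge has two vertices in $X$, so by (b) some edge lies inside $X$. If an apex triple occurs on an edge, take its apex pair. If a cycle triple occurs, take its two vertices of equal type. If a filler triple occurs, take a pair containing its new type. In the remaining case only test triples occur inside $X$, and we take the pair given by (P2).

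By (b), some type $t$ of the cycle therefore has at least $D>\xi$ vertices. By (a) it contains an adjacent pair. The neighbors of this pair in $X$ have type $t^+$, so $|t^+|\ge D$. Continue around the cycle.
\end{proof}

The next lemma is what will let us forbid only finitely many $3$-graphs. Put $\beta_0=(s+1)/(2s+1)$.

\begin{lemma}\label{unique}
An $n$-vertex $3$-graph $H$ with no isolated vertices and $\delta_2^+(H)>\beta_0n$ has at most one typing.
\end{lemma}

\begin{proof}
For any typing, \eqref{equiv} and Lemma~\ref{frame} give
\begin{equation}\label{tight}
sD\le x<(s+1)D.
\end{equation}
So $D\le n/s$, and any $k$ types of the cycle together have fewer than $(k+1)D$ vertices.

Let $v\in X$ have type $t$, and choose $v'\in t$ adjacent to $v$. Since $N(v,v')\subseteq Y\cup t^+$, the vertex $v$ is adjacent to at least $\Delta-2D$ vertices of $Y$. It is also adjacent to at least $\Delta$ vertices of $X$, so $|N(v)|\ge 2\Delta-2D>3n/4$. On the other hand, a vertex of $Y$ is adjacent to at most $x=(n+D+\xi)/2<3n/4$ vertices. Thus $Y$, $X$, $D$ and $\xi$ are the same for all typings.

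Let $\varphi$ and $\psi$ be typings, and let $W_t$ be the set of vertices having type $t$ in both. Choose $v\in X$ with $\varphi(v),\psi(v)\ne A$. By (P3), fewer than $2(u+5)D$ vertices of $X$ fail to form an apex pair with $v$ in at least one of the typings. As $x>(2u+11)D$, some vertex of $X$ is adjacent to $v$ and forms an apex pair with it in both. Hence $|W_A|\ge D$.

If $|W_t|\ge D$, then an adjacent pair inside $W_t$ shows that $|W_{t^+}|\ge D$. So this bound holds for all $s$ types of the cycle. By \eqref{tight}, the typings differ on fewer than $D$ vertices. Consequently, every adjacent pair in $X$ has a neighbor in $X$ on which they agree.

Suppose $v\in X$ and $\varphi(v)=t\notin\{A,A^-\}$. Choose $v'\in W_t$ adjacent to $v$, and a neighbor $z\in X$ of $vv'$ on which the typings agree. Then $z\in W_{t^+}$. The only allowed triple without $Y$ that contains $t$ and $t^+$ is $\{t,t,t^+\}$, so $\psi(v)=t$.

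By symmetry, it remains to exclude $\varphi(v)=A^-$ and $\psi(v)=A$. Choose $t\ne A^+$ forming an apex pair with $A^-$, and $v'\in W_t$ adjacent to $v$. The pair $vv'$ has a neighbor in $W_A$. Under $\psi$ the resulting edge has types $\{A,A,t\}$, which is not allowed.
\end{proof}

\subsection{Encoding a binary expansion}

In a typed $3$-graph, the vertices of node types are \emph{nodes} and those of type $O$ are \emph{roots}. For a node $v$ of type $U$ we use the following terms.
\begin{itemize}
\item $N_j(v)$ is the set of $z\in X$ such that $vbz$ is an edge for some $b\in B_j^U$.
\item Suppose $w$ is a node and $vwc$ is an edge for some $c\in C_1^U\cup C_2^U$. If the type of $w$ is a next type of $U$, we write $v\to w$ and call $w$ a \emph{child} of $v$. The set of the other such nodes $w$ is $K(v)$.
\item The node $v$ \emph{has digit $e$} if $vbq$ is an edge for some $b\in E^U$ and $q\in Q_e$.
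\item If $U=V_{1,l}$ and $w$ has type $U'=V_{3,l'}$, then $vw$ \emph{carries} $\sigma$ if $vwp$ is an edge for some $p\in P_\sigma^{UU'}$.
\end{itemize}
A \emph{path of length $i$} is a sequence $v_0\to\dots\to v_i$. We impose three \emph{basic rules}.
\begin{enumerate}
\item[(R1)] For each node $v$, the sets $N_0(v),N_1(v),N_2(v)$ are pairwise disjoint inside $Z_1\cup Z_2$. They avoid $Z_2$ if $v$ has digit $1$. If $v$ is a root, then $N_3(v)$ is disjoint from $N_1(v)\cup N_2(v)$.
\item[(R2)] If $v\to w$, then $N_0(v)\cap Z_0$ is disjoint from $N_1(w)\cup N_2(w)$.
\item[(R3)] If $w$ is a child of a root, then $K(w)=\emptyset$. If $v\to v'\to w$, then $K(w)$ contains no child of $v$.
\end{enumerate}

Write $\theta=\sum_{i\ge0}e_i2^{-i-1}$ with $e_i\in\{0,1\}$. We also impose \emph{digit rules}, which come in three versions. In the first two, $\Sigma$ has one element.

\medskip\noindent\textbf{Arbitrary $\theta$.} For every $i$, the end of a path of length $i$ from a root does not have digit $1-e_i$.

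\medskip\noindent\textbf{Rational $\theta$.} Choose the expansion and integers $i_0\ge0$, $p\ge1$ so that $e_{i+p}=e_i$ for $i\ge i_0$. Impose the previous rule only for $i<i_0+p$. In addition, there is no path $w_0\to\dots\to w_{i_0+p}$ in which $w_{i_0}$ has a digit $e$ and $w_{i_0+p}$ has digit $1-e$.

\medskip\noindent\textbf{The value of a machine.} Let $\sigma(t,y)\in\Sigma$ record the content of cell $y\ge0$ at time $t\ge0$, including the state if the head is there. Then $\sigma(0,y)$ is blank for $y\ge1$, and there is a function $\Phi$ with
\[
\sigma(t+1,y)=\Phi\bigl(\sigma(t,y-1),\sigma(t,y),\sigma(t,y+1)\bigr),
\]
where $\sigma(t,-1)$ is a boundary mark $\#$. Let $\chi(\sigma)=1$ if $\sigma$ records the designated state, and $\chi(\sigma)=0$ otherwise. We take $e_{4t+3}=\chi(\sigma(t,0))$, and $e_i=0$ for all other $i$.

Call nodes of the types $V_{1,l}$ \emph{rows} and nodes of the types $V_{3,l}$ \emph{columns}. A row or column is \emph{first} if it ends a path of length $1$ or $3$, respectively, from a root. Write $v\Rightarrow w$ if there is a path of length $4$ from $v$ to $w$. In the following rules $v$ is a row and $w$ is a column.
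\begin{enumerate}
\item[(M1)] Let $v$ be first. If $w$ is first, then $vw$ can carry only $\sigma(0,0)$. If $w'\Rightarrow w$ for some $w'$, then $vw$ can carry only the blank.
\item[(M2)] If $v\Rightarrow v'$, $w_-\Rightarrow w\Rightarrow w_+$, and $vw_-,vw,vw_+$ carry $\sigma_-,\sigma,\sigma_+$, then $v'w$ can carry only $\Phi(\sigma_-,\sigma,\sigma_+)$. The same holds for a first column $w$, with $w_-$ omitted and $\sigma_-=\#$.
\item[(M3)] Only columns can have digit $1$. If $w$ is first and $vw$ carries $\sigma$, then the end of a path of length $2$ from $v$ does not have digit $1-\chi(\sigma)$.
\end{enumerate}

A typing is \emph{admissible} if it obeys the basic rules and the chosen digit rules. A $3$-graph is \emph{admissible} if it has an admissible typing. Each rule forbids the presence of certain typed edges, so admissibility passes to subhypergraphs. In the last two versions there is an integer $\kappa$, computable from the rules, such that every violation is witnessed by edges on at most $\kappa$ vertices.

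We now determine the largest positive co-degree of an admissible $3$-graph. Put
\[
m=s+\theta,\qquad \mu_i=2^{-\lceil i/2\rceil},\qquad h_i=\sum_{k\ge0}e_{i+k}2^{-k-1}.
\]
Note that $h_0=\theta$, $2h_i=e_i+h_{i+1}$ and $2\mu_{i+1}=\mu_{i-1}$.

\begin{const}\label{model}
Fix $L\ge2$, and let $N$ be a large multiple of $2^L$. Give $N$ vertices to each type of the cycle except $Z_*$, which gets $N+\floor{\theta N}$. Give $|X|-N$ vertices to $Y$. Include every edge whose types form an allowed triple other than a test triple.

The roots form \emph{level} $0$. For $1\le i\le L$, level $i$ consists of $\mu_iN$ nodes from each of $V_{i,1}$ and $V_{i,2}$. The levels can be chosen disjoint, since they use at most $2N/3$ vertices of any one of these types. The remaining nodes are \emph{idle}.

Choose $T_0\subseteq Z_*$ and $T_1,\dots,T_{L+1}\subseteq Z_0$ with $|T_i|=\floor{h_iN}$. For $0\le i\le L$, choose disjoint sets $S_{i,0},S_{i,1},S_{i,2}$ of sizes
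\[
\floor{h_{i+1}N},\quad \floor{(1-h_i)N},\quad\floor{(1-h_i)N}.
\]
Take them inside $Z_1$ if $e_i=1$, and inside $Z_1\cup Z_2$ otherwise. This is possible because $h_{i+1}+2(1-h_i)=2-e_i$.

For a node $v$ of type $U$ and index $k$ (where $U=V_{k,l'}$ if $v$ is not a root), the table gives the neighbors in $X$ of each pair $vb$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Type of $b$ & $v$ on level $i$ & $v$ idle\\
\hline\hline
$B_0^U$ & $S_{i,0}\cup(Z_0\setminus T_{i+1})$ & $Z_0$\\
$B_j^U$, $j=1,2$ & $S_{i,j}\cup T_i$ & $Z_0$\\
$B_3^O$ (roots only) & $Z_*\setminus T_0$ & \\
$C_l^U$ & level $i+1$ and, if $i\ge2$, the & $V_{k-1,l}$\\
 & nodes of $V_{k-1,l}$ not on level $i-1$ & \\
$E^U$ & $Q_{e_i}$ & $Q_0$\\
\hline
\end{tabular}
\end{center}
Level $L+1$ is empty. Finally, join each pair with types $U=V_{1,l}$ and $U'=V_{3,l'}$ to all of one type $P_\sigma^{UU'}$. For a machine, use $\sigma=\sigma(t,y)$ if the two nodes lie on levels $4t+1$ and $4y+3$, and use the blank if either is idle.
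\end{const}

\begin{lemma}\label{lower}
For every $\varepsilon>0$ there are arbitrarily large admissible $3$-graphs $H$ with
\[
\delta_2^+(H)\ge\left(\frac{m}{2m-1}-\varepsilon\right)|V(H)|.
\]
\end{lemma}

\begin{proof}
In Construction~\ref{model}, we have $v\to w$ exactly when $v$ is on some level $i$ and $w$ is on level $i+1$. A node on level $i$ has only the digit $e_i$, and idle nodes have digit $0$ and lie on no path of positive length. The basic rules and the digit rules now follow directly from the choices made.

Consider a pair in $X$. If its types do not form a test pair, then it is joined to a whole type of the cycle, apart from at most one vertex. Indeed, its types are equal, consecutive, an apex pair or part of a filler triple, or one of them is $A$, in which case (P3) applies.

If its types form a test pair, it has at least $(1-\mu_{L-1})N-2$ neighbors in $X$. For the types $C_l^U$ this uses $2\mu_1=2\mu_2=1$ and $2\mu_{i+1}+(1-\mu_{i-1})=1$.

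Every pair in $X$ is also joined to all of $Y$. A pair meeting both $X$ and $Y$ has co-degree $|X|-1$, and pairs inside $Y$ have co-degree zero. Therefore $\delta_2^+(H)\ge(m-\mu_{L-1})N-O(1)$, while $|V(H)|=(2m-1)N+O(1)$. Take $L$ large.
\end{proof}

\begin{lemma}\label{upper}
Every admissible $n$-vertex $3$-graph $H$ satisfies $\delta_2^+(H)\le\frac{m}{2m-1}n$.
\end{lemma}

\begin{proof}
We may assume that $H$ has no isolated vertices and that $\Delta>n/2$, so Lemma~\ref{frame} applies. For a type $t$ of the cycle, let $\varepsilon_t=|t|/D-1\ge0$. Let $\eta$ be the largest $\varepsilon_t$ over the eight types $V_{k,l}$, and put $\zeta=\varepsilon_{Z_0}+\varepsilon_{Z_1}+\varepsilon_{Z_2}$.

Since $D>\xi$, every node is adjacent to a vertex of each type of the cycle. By (P1) and Lemma~\ref{frame}(b), each set $N_j(v)$ has at least $D$ vertices, and every node has a digit. Likewise, every adjacent pair with types $V_{1,l}$ and $V_{3,l'}$ carries a symbol.

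\medskip\noindent\emph{Step 1: a long path.} Let $\ell$ be the least positive integer with
\begin{equation}\label{ell}
\mu_\ell\le\eta+\ell\xi/D.
\end{equation}
We find a path $v_0\to\dots\to v_{\ell-1}$ of pairwise adjacent nodes, starting at a root. For $i\ge1$, the node $v_i$ will be chosen from a set $\Lambda_i$ of children of $v_{i-1}$, all of one type, with $|\Lambda_i|\ge(\mu_i-\eta)D$.

Suppose $v_0,\dots,v_i$ have been chosen and $i+1<\ell$. If $i\le1$, then $K(v_i)=\emptyset$, so $v_i$ has at least $D$ children. If $i\ge2$, let $\Lambda_{i-1}\subseteq V_{i-1,l}$ and let $U$ be the type of $v_i$. Choose $c\in C_l^U$ adjacent to $v_i$. By (R3), the pair $v_ic$ has no neighbors in $\Lambda_{i-1}$, so it has at most $(1-\mu_{i-1}+2\eta)D$ neighbors in $V_{i-1,l}$. Its other neighbors in $X$ are children of $v_i$, and there are at least $(\mu_{i-1}-2\eta)D$ of them.

In both cases $v_i$ has at least $2(\mu_{i+1}-\eta)D$ children. At least half of them have the same type, and we take these as $\Lambda_{i+1}$. The minimality of $\ell$ gives $|\Lambda_{i+1}|>(i+1)\xi$. So some $v_{i+1}\in\Lambda_{i+1}$ is adjacent to all of $v_0,\dots,v_i$.

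\medskip\noindent\emph{Step 2: each $v_i$ has digit $e_i$.} This is immediate for the first version of the digit rules, and follows by induction on $i$ for the second. For a machine, (M1), (M2) and induction on $t$ show that $v_{4t+1}v_{4y+3}$ carries $\sigma(t,y)$ whenever $4(t+y)+3<\ell$. Now apply (M3).

\medskip\noindent\emph{Step 3: the size of $Z_*$.} Define
\[
a_0=\max_{j=1,2}\frac{|N_j(v_0)\cap Z_*|}{D},\qquad a_i=\max_{j=1,2}\frac{|N_j(v_i)\cap Z_0|}{D}\quad(1\le i<\ell),\qquad a_\ell=0.
\]
Fix $i<\ell$. By (R1), the sets $N_0(v_i),N_1(v_i),N_2(v_i)$ have total size at most $(2-e_i+\varepsilon_{Z_1}+\varepsilon_{Z_2})D$ inside $Z_1\cup Z_2$. By (R2), $|N_0(v_i)\cap Z_0|\le(1+\varepsilon_{Z_0}-a_{i+1})D$. Each of the three sets has at least $D$ vertices, so
\[
3\le(2-e_i)+(1-a_{i+1})+2a_i+\zeta,\qquad\text{that is,}\qquad 2a_i\ge e_i+a_{i+1}-\zeta.
\]
Iterating gives $a_0\ge\theta-2^{-\ell}-\zeta$. By \eqref{ell},
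\[
2^{-\ell}=2^{-\floor{\ell/2}}\mu_\ell\le\eta+2\xi/D.
\]
The set $N_3(v_0)\subseteq Z_*$ has at least $D$ vertices and avoids $N_1(v_0)\cup N_2(v_0)$, so $\varepsilon_{Z_*}\ge a_0$. Altogether,
\[
x\ge(s+\varepsilon_{Z_*}+\zeta+\eta)D\ge mD-2\xi\ge mD-(m-1)\xi.
\]
The lemma follows from \eqref{equiv}.
\end{proof}

\subsection{Finite families}

\begin{lemma}\label{local}
Suppose that every violation of the rules is witnessed on at most $\kappa$ vertices, and let $\beta>\beta_0$ be rational. One can compute an integer $M$ from $\kappa$, $s$ and $\beta$ with the following property. If $n$ is large, $H$ is an $n$-vertex $3$-graph with $\delta_2^+(H)\ge\beta n$, and all subhypergraphs of $H$ on at most $M$ vertices are admissible, then $H$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $\kappa\ge3$ and that $H$ has no isolated vertices. Put $\varepsilon=(\beta-\beta_0)/2$, and choose $q$ with
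\[
(\beta-\varepsilon)(q-2)>\beta_0(q+3\kappa)\qquad\text{and}\qquad (q+3\kappa)^2e^{-2\varepsilon^2(q-2)}<\tfrac12.
\]
Let $M=2(q+3\kappa)$. Call a vertex set $S$ \emph{good} if $|S|\le M/2$, the induced subhypergraph $H[S]$ has no isolated vertices, and $\delta_2^+(H[S])>\beta_0|S|$.

We claim that any set of at most $\kappa$ vertices lies in a good set. First add an edge through each of its vertices, and then add $q$ independent uniformly random vertices. For large $n$, Hoeffding's inequality shows that with positive probability the random vertices are distinct and every pair in the resulting set that is adjacent in $H$ has at least $(\beta-\varepsilon)(q-2)$ neighbors among them. Discarding the isolated vertices of the induced subhypergraph leaves a good set that contains the original vertices.

By Lemma~\ref{unique}, each good set has exactly one typing, and this typing is admissible. The union of two good sets also has a typing, so the typings of the two sets agree on their intersection. These typings therefore define a single assignment of types to $V(H)$. Any edge with a disallowed triple of types, and any violation of a rule, would lie inside a good set. Hence the assignment is an admissible typing.
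\end{proof}

\begin{proof}[Proof of Theorem~\ref{encode}]
Let $s_0=2u+12$, with $u$ computed for $|\Sigma|=1$. For arbitrary $\theta$, let $\F$ consist of all non-admissible $3$-graphs without isolated vertices. The $\F$-free $3$-graphs are exactly the admissible ones, so Lemmas~\ref{lower} and~\ref{upper} give the formula.

If $\theta$ is rational, or is the value of a machine, use the corresponding digit rules. For a machine, take $s=2u+12$ with $u$ computed for its set $\Sigma$. Since $m<s+1$, there is a rational $\beta$ with $\beta_0<\beta\le m/(2m-1)$. For a machine we may take $\beta=(2s+1)/(4s)$, because $\theta\le1/2$. Let $M$ be given by Lemma~\ref{local}, and let $\F$ consist of the non-admissible $3$-graphs on at most $M$ vertices without isolated vertices. This finite family can be computed from the rules.

Lemma~\ref{lower} again gives the lower bound. A large $\F$-free $3$-graph with $\delta_2^+>mn/(2m-1)$ would be admissible by Lemma~\ref{local}, contrary to Lemma~\ref{upper}.
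\end{proof}

\section{General results}\label{sec-general}

\subsection{From a finite family to a single 3-graph}

\begin{thm}\label{one}
Given a finite non-empty family $\F$ of $3$-graphs with $\gamma^+(\F)>0$, one can compute a positive integer $j$ and a $3$-graph $F$ such that
\[
\frac{1}{1-\gamma^+(F)}=\frac{1}{1-\gamma^+(\F)}+j.
\]
\end{thm}

We will use one result from~\cite[Section~3]{HLP}, a consequence of supersaturation. Let $\mathcal B(F)$ be the family of $3$-graphs on at most $|V(F)|$ vertices that have a blow-up containing $F$. Then $\coex(n,F)\le\coex(n,\mathcal B(F))+o(n)$. To bound $\gamma^+(F)$ from above, it is therefore enough to find a \emph{homomorphism} from $F$, that is, a vertex map sending edges to edges.

Put $b=1/(1-\gamma^+(\F))$. This is finite, since a positive co-degree close to $n$ forces large complete $3$-graphs greedily. A \emph{$k$-coloring} of a $3$-graph assigns colors from $\{0,1,\dots,k\}$ to its vertices so that no edge is monochromatic in a positive color and no copy of a member of $\F$ lies entirely in color $0$.

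\begin{lemma}\label{join}
If $F$ has no $j$-coloring, then $\gamma^+(F)\ge1-1/(b+j)$.
\end{lemma}

\begin{proof}
Take large $\F$-free $3$-graphs $G$ without isolated vertices such that $d=|V(G)|-\delta_2^+(G)$ satisfies $|V(G)|/d\to b$. Add $j$ new classes of $d$ vertices each. Add every triple that lies neither inside $V(G)$ nor inside one new class, unless it contains two non-adjacent vertices of $G$.

The resulting $3$-graph has a $j$-coloring, so it is $F$-free. Each vertex of $G$ is adjacent in $G$ to all but at most $d$ of its vertices. Hence every adjacent pair of the new $3$-graph is joined to all but at most $d+2$ vertices, out of $(b+j+o(1))d$ in total.
\end{proof}

For the upper bound, fix $\varepsilon>0$. Let $H$ be a large $n$-vertex $3$-graph without isolated vertices such that $\delta_2^+(H)\ge n-d$, where now $d=n/(b+j+\varepsilon)$. The \emph{width} of a set $S\subseteq V(H)$ is $|S|/d$. We need four facts.
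\begin{enumerate}
\item[(W1)] Intersecting with $N(v,w)$, for an adjacent pair $vw$, lowers the width by at most $1$.
\item[(W2)] Intersecting with $N(v_1)\cap\dots\cap N(v_k)$ lowers the width by at most $\lceil k/2\rceil$, if any two of the $v_i$ are adjacent or equal.
\item[(W3)] For $f\ge3$, a set of width at least $f^2$ contains a complete $3$-graph on $f$ vertices.
\item[(W4)] A set of width at least $b+\varepsilon$ contains a member of $\F$.
\end{enumerate}
Fact (W1) is the co-degree condition. For (W2), pair up the distinct vertices and use $N(v,w)\subseteq N(v)\cap N(w)$. For (W3), choose the vertices greedily. For (W4), a set $S$ of this width contains an adjacent pair, so $H[S]$ has an edge and
\[
\delta_2^+(H[S])\ge|S|-d\ge\left(1-\frac1{b+\varepsilon}\right)|S|.
\]

Let $f_0$ be the largest order of a member of $\F$, and define $f_k=f_{k-1}+f_{k-1}^2+f_{k-1}^3$.

\begin{lemma}\label{suspend}
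Every set $S$ of width at least $b+k+\varepsilon$ contains a subhypergraph on at most $f_k$ vertices that has no $k$-coloring.
\end{lemma}

\begin{proof}
The case $k=0$ is (W4). For $k\ge1$, induction gives the following subhypergraphs, each on at most $f_{k-1}$ vertices and with no $(k-1)$-coloring: one subhypergraph $G$ in $S$; for each vertex $v$ of $G$, one subhypergraph $G_v$ in $S\cap N(v)$; and for each vertex $w$ of $G_v$, one subhypergraph $G_{vw}$ in $S\cap N(v,w)$.

A $k$-coloring of the subhypergraph induced on their union would use color $k$ on some $v$ in $G$, on some $w$ in $G_v$, and on some $z$ in $G_{vw}$. But $vwz$ is an edge.
\end{proof}

Lemma~\ref{suspend} gives an obstruction that depends on $H$, whereas $F$ must work for every $H$. We will try all the possible obstructions, and arrange that whichever one is present in $H$ saves enough width to finish.

\begin{proof}[Proof of Theorem~\ref{one}]
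Put $j_0=2f_0^2$ and $f=f_{j_0}$. Let $G_1,\dots,G_t$ be the $3$-graphs on at most $f$ vertices that have no $j_0$-coloring. Define
\[
g(q)=2qf(f^2+qf),\qquad q_2=f^2+1,\qquad q_1=1+t\,g(q_2),\qquad j=j_0+t\,g(q_1).
\]

We describe a game. In each move, Builder \emph{places} a $3$-graph $G$ \emph{under} a list of existing pairs. This means that she adds a new copy of $G$, together with all triples made of a listed pair and a vertex of the copy. Painter must then extend his $j$-coloring to the new vertices, and he loses if he cannot. A \emph{guard} for a positive color $a$ is a pair of vertices of color $a$. A vertex placed under such a guard cannot receive color $a$.

We give Builder a strategy that does not depend on $H$ and wins in a bounded number of moves. At the same time we show that, in every play, a homomorphism from the current $3$-graph to $H$ can be extended at each move. We write $\bar v$ for the image of $v$. The image of every guard that Builder uses will be an adjacent pair. The \emph{region} of a list of guards is the intersection of the neighborhoods of their images. To extend the homomorphism, we must map the new copy into this region.

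\medskip\noindent\emph{Phase 1: guards for all but $j_0$ colors.} Suppose that Builder has one guard for each of $j-c$ positive colors, where $c>j_0$. She places a fixed member of $\F$ under all these guards. Painter must give one of its vertices an unguarded positive color, and Builder records such a vertex. After at most $c+1$ repetitions, two recorded vertices have the same color. They form a new guard.

The region of the old guards has width at least $c$. We map each copy into the part of this region that is adjacent to the images of all vertices recorded so far in the search for this guard. These images are then pairwise adjacent. By (W2), the available width is at least $\floor{c/2}\ge f_0^2$, so (W3) provides room for the copy.

At the end, Builder has guards $P_a$ for a set $I$ of $j-j_0$ colors. Choose $p_a\in P_a$ for each $a\in I$. Each guard was placed under all earlier ones, so the vertices $\bar p_a$ are pairwise adjacent. By (W1) and Lemma~\ref{suspend}, the region of any list consisting of one guard for each color in $I$ contains some $G_i$.

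\medskip\noindent\emph{A procedure.} Suppose we are given one guard for each color in $I$, with region $R$. Suppose we are also given an index $i$, a set $J\subseteq I$ of $g(q)$ colors, and vertices $y_a$ for $a\in J$ whose images are pairwise adjacent or equal. We claim that Builder can obtain a set $J'\subseteq J$ of $q$ colors and vertices $x_a$ of color $a$ for $a\in J'$, while the homomorphism is extended so that:
\begin{enumerate}
\item[(i)] the vertices $\bar x_a$ are pairwise adjacent or equal, and $\bar x_a$ is adjacent to $\bar y_a$;
\item[(ii)] if $R$ contains $G_i$ and $R\subseteq N(\bar y_a)$ for all $a\in J$, then all the $\bar x_a$ are equal.
\end{enumerate}

Builder splits $J$ into $qf$ blocks of $2(f^2+qf)$ colors. For each block she places $G_i$ under the guards of all colors of $I$ outside the block. As $G_i$ has no $j_0$-coloring, Painter must use a color of the block, and Builder records a vertex with such a color. Some $q$ of the recorded vertices correspond to the same vertex of $G_i$. These are the $x_a$.

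If the hypothesis of (ii) holds, map all the copies in the same way onto one copy of $G_i$ in $R$. Then both (i) and (ii) hold. Otherwise, treat the blocks in turn. The region available for a block has width at least $2(f^2+qf)$. Restrict it to the vertices adjacent to $\bar y_a$ for every color $a$ of the block, and to the images of all vertices recorded earlier in this procedure. By (W2), these restrictions cost at most $f^2+qf$ and $qf$, respectively. Width at least $f^2$ remains, so (W3) provides room for the copy, and (i) holds.

\medskip\noindent\emph{Phase 2: new guards.} Split $I$ into $t$ sets of $g(q_1)$ colors, one for each index $i$. For each $i$, run the procedure on the corresponding set with $q=q_1$, the guards $P_a$, and $y_a=p_a$. This gives a set $J_i$ of $q_1$ colors and vertices $x_a$ for $a\in J_i$. The region of the guards $P_a$ lies in every $N(\bar p_a)$ and contains some $G_{i^*}$. By (ii), the vertices $x_a$ with $a\in J_{i^*}$ have a common image $v$.

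For each $i$, choose $a_i\in J_i$. By (i), the pair $x_{a_i}p_{a_i}$ is a guard with adjacent images. Let $\mathcal P_i$ be the list of the guards $P_a$, with $P_{a_i}$ replaced by this pair. Split $J_i\setminus\{a_i\}$ into $t$ sets of $g(q_2)$ colors, one for each index $i'$. For each $i'$, run the procedure on the corresponding set with index $i'$, with $q=q_2$, the list $\mathcal P_i$, and $y_a=x_a$. This gives a set $J_{ii'}$ of $q_2$ colors and vertices $x'_a$ for $a\in J_{ii'}$. By (i), each pair $x_ax'_a$ is a guard with adjacent images.

The region of $\mathcal P_{i^*}$ lies in $N(v)$ and contains some $G_{i'}$. For this $i'$, property (ii) shows that the $q_2$ guards $x_ax'_a$ with $a\in J_{i^*i'}$ all have the same image.

\medskip\noindent\emph{The last move.} The sets $J_{ii'}$ are pairwise disjoint. Builder takes the guard $x_ax'_a$ for each color $a$ in their union, and $P_a$ for each other color in $I$. She places $G_1$ under all these guards. Painter can use only color $0$ and the $j_0$ colors outside $I$, so he loses. The guards have at most $|I|-f^2$ distinct images. Their region therefore has width at least $f^2$, and (W3) lets us extend the homomorphism.

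\medskip
The tree of all plays against this strategy is finite and computable. Let $F$ be the union of the $3$-graphs built in all plays, where two plays share exactly the vertices created before Painter's answers first differ. A $j$-coloring of $F$ would let Painter avoid losing, so $F$ has none. Lemma~\ref{join} gives $\gamma^+(F)\ge1-1/(b+j)$.

Extending the homomorphism along every branch of the tree gives a homomorphism from $F$ to $H$. Hence $\gamma^+(F)\le1-1/(b+j+\varepsilon)$ for every $\varepsilon>0$, which completes the proof.
\end{proof}

\subsection{Higher uniformities and the main theorems}

\begin{lemma}\label{lift}
For every family $\F$ of $r$-graphs with $\gamma^+(\F)>0$ there is a family $\F'$ of $(r+1)$-graphs with $1/\gamma^+(\F')=1+1/\gamma^+(\F)$. If $\F$ is finite, then $\F'$ is finite and can be computed from $\F$.
\end{lemma}

\begin{proof}
The \emph{link} of a vertex $v$ in an $(r+1)$-graph is the $r$-graph on $N(v)$ with edges $e\setminus\{v\}$, where $e$ ranges over the edges through $v$. Say that $v$ is \emph{spoiled} in an edge $e\ni v$ if its link contains a member of $\F$, or if $(e\setminus\{v\})\cup\{w\}$ is an edge for some $w$ adjacent to $v$. Let $\F'$ consist of the minimal $(r+1)$-graphs with an edge in which all vertices are spoiled. If $\F$ is finite, then these have computably bounded order. Put $\alpha=\gamma^+(\F)$.

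Let $G$ be an $\F$-free $r$-graph. Add a set $C$ of $\delta_{r-1}^+(G)$ new vertices, and take the edges $e\cup\{c\}$ with $e\in E(G)$ and $c\in C$. No vertex of $C$ is spoiled, so this $(r+1)$-graph is $\F'$-free. Its minimum positive co-degree is $|C|$. Thus $\gamma^+(\F')\ge\alpha/(1+\alpha)$.

Conversely, let $H$ be an $n$-vertex $\F'$-free $(r+1)$-graph with $\delta_r^+(H)=\Delta>0$. Choose an edge $e$ and a vertex $v$ that is not spoiled in $e$. At least $\Delta$ vertices complete $e\setminus\{v\}$ to an edge, and none of them lies in $N(v)$. So the link of $v$ is an $\F$-free $r$-graph on at most $n-\Delta$ vertices with minimum positive co-degree at least $\Delta$. Hence $\Delta\le\alpha(n-\Delta)+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
By Theorem~\ref{encode} and $r-3$ applications of Lemma~\ref{lift}, every real $m\ge s_0$ gives a family $\F$ of $r$-graphs with
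\begin{equation}\label{final}
\frac1{\gamma^+(\F)}=r-1-\frac1m,
\end{equation}
and $\F$ is finite when $m$ is rational. Put $c_r=1/(r-1-1/s_0)$. This proves (i) and (ii), except at the endpoint $1/(r-1)$. For the endpoint, apply Lemma~\ref{lift} to $F_{3,2}=\{123,145,245,345\}$, which has density $1/2$ by~\cite{HLP}.

For (iii), we use \eqref{final} with $m=s+\theta$, where $\theta$ is the value of a machine. Consider first a machine that, in its $k$th round, runs through a binary counter with $k^2$ bits and then signals once. For large $k$, its $k$th signal occurs at a time $t_k$ with $2^{k^2}\le t_k\le2^{k^2+k}$. So $t_{k+1}/t_k\to\infty$, and $\theta=\sum_k16^{-t_k-1}$ is a Liouville number. Thus $\theta$ is transcendental, and so is $\gamma^+(\F)$.

Next, given any Turing machine $T$, construct a machine that simulates $T$ on the empty input and signals only if $T$ halts, in which case it signals once. Its value is $0$ if and only if $T$ does not halt. We can compute $s$ and $\F$ from $T$, and
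\[
\gamma^+(\F)=\frac1{r-1-1/s}\quad\Longleftrightarrow\quad T\text{ does not halt}.
\]
Since the halting problem is undecidable, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Apply Theorem~\ref{one} to the finite families of $3$-graphs obtained from the machines in the previous proof. For each machine we can compute integers $s,j$ and a $3$-graph $F$ with
\[
\frac1{1-\gamma^+(F)}=j+2+\frac1{s+\theta-1}.
\]
For the first machine, $\theta$ is transcendental, and hence so is $\gamma^+(F)$. For the machine built from $T$, the density $\gamma^+(F)$ equals the rational number obtained by setting $\theta=0$ if and only if $T$ does not halt.
\end{proof}

We have made no attempt to optimize $c_r$, and the $3$-graphs in Theorem~\ref{single} are extremely large. In particular, our results do not determine $\gamma^+(K_4)$ for the complete $3$-graph on four vertices, which is left open in~\cite{HLP}. Nor do they describe the whole set of positive co-degree densities. Because the integer $j$ in Theorem~\ref{one} depends on $\F$, we also do not know whether the densities of single $3$-graphs are dense in some interval.

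\end{document}
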